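\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}

\title{Square-move distance using weighted triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximal weakly separated collections of $k$-subsets of an $m$-set, or
equivalently reduced plabic graphs for the Grassmannian $Gr(k,m)$, are
connected by square moves. For $k=2$ the move is the flip of a
triangulated polygon, and the diameter is known exactly. For general $k$
the diameter is an open problem, and the lower bound conjectured in the
literature has leading term $k^2m/2$. We prove that the diameter exceeds
$0.77\,k^2m$ once $k$ and $m/k$ are large. The same bound holds for the
graph of the higher associahedron. The proof turns any weighting of the
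triangles on $m$ points into a potential on collections, so that a square
move costs one tetrahedron whatever the value of $k$. Hyperbolic volume
is one such weighting. We do better by correcting it on thin triangles.
The exact asymptotic constant remains undetermined.
\end{abstract}

\section{Introduction}

\paragraph*{Background.}
Maximal weakly separated collections of $k$-subsets of a cyclically
ordered $m$-set index the clusters of Pl\"ucker coordinates of $Gr(k,m)$.
Any two of them are joined by a sequence of \emph{square moves} [7].
Let $D(k,m)$ be the largest number of moves that can be required.

When $k=2$, collections are triangulations of an $m$-gon. Sleator, Tarjan
and Thurston [10] proved that $D(2,m)=2m-10$ for large $m$, and Pournin [8]
extended this to all $m>12$. Galashin, Postnikov and Williams [4] realized
the regular collections, for any $k$, as the vertices of a polytope, the
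\emph{higher associahedron}, and raised the question of its diameter.
Farber conjectured that $D(k,2k)=\frac12k(k-1)^2$; see Balitskiy and
Wellman [1]. For $m\ge2k$, the lower bound proposed in [4] is
$\frac12k(k-1)(m-k-1)$. We know of no published lower bound with a larger
leading term for general $k$.

\paragraph*{Results.}
We show that, for large $k$ and $m/k$, the diameter exceeds the proposed
bound by more than half.

\begin{theorem}\label{main}
There is an explicit constant $c>0.771$ such that
\[
D(k,m)\ge(c-o(1))\,k^2m\qquad\text{as }k\to\infty\text{ and }m/k\to\infty .
\]
\end{theorem}

This follows from a bound for each individual $k$. In its statement, $F$
is the continuous function defined by (\ref{F}) below.

\begin{theorem}\label{each}
Let $2\le k\le m-3$ and $\lambda>0$, and put
$p_j=\lambda(j-\frac{k-1}2)$. Then
\[
D(k,m)\ge 2m\sum_{0\le i<j\le k-1}F(p_i,p_j)-O\bigl(k^2\sqrt{km}\bigr),
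\]
with an absolute implied constant.
\end{theorem}

For $k=2$ and $\lambda=2/\sqrt3$ this is $2m-O(\sqrt m)$, which has the
right leading term. We do not claim that the bound is sharp for $k>2$.
In particular, we do not settle the asymptotics of $D(k,m)$.

\paragraph*{The proof method.}
A flip of a triangulation trades two faces of a tetrahedron for the other
two. So weights on triangles bound the flip distance from below, provided
that the boundary of every tetrahedron has weight at most $1$. This form
of the argument is due to Mathieu and Thurston [5]; see also the last
section of [10]. A square move involves four labels, but also $k-2$
spectators. We define a potential in which the spectators cancel. The
constraints on the weights are then the same for every $k$, while the
number of triangles contributing to the potential grows like $k^2m$.

\paragraph*{Comparison with the volume argument.}
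In [10] a triangle is weighted by the volume of an ideal hyperbolic
tetrahedron. Mathieu and Thurston pointed out that other weights are
allowed, and constructed some from flows. For $k=2$ both choices give the
same leading term, since almost all the triangles can be drawn
equilateral. For large $k$ many of our triangles are thin, and volume
undervalues them. In our layout, volume alone gives the constant
$0.711\ldots$, and an additional term raises it above $0.771$. For the two
collections that we use, no weights on triangles can give more than $5/6$.

\paragraph*{Plan of the paper.}
Section \ref{prelim} defines the potential. Section \ref{choose} describes
the two collections and places their labels in the plane. Section
\ref{define} gives the weights. Section \ref{verify} checks the
constraints and computes the bound. Section \ref{comments} treats the
higher associahedron and the limits of the method.

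\section{Preliminaries: collections and tetrahedra}\label{prelim}

\subsection{Collections and square moves}

Labels are the elements of $\Z_m$, with their cyclic order. We write $Iab$
for $I\cup\{a,b\}$. Two $k$-sets $S,S'$ are \emph{weakly separated} if there
are no labels $a,b,c,d$ in cyclic order with $a,c\in S\setminus S'$ and
$b,d\in S'\setminus S$. A \emph{collection} is a maximal family of pairwise
weakly separated $k$-sets. We use three facts from [7]; see also [2].
\begin{itemize}
\item Every collection has $k(m-k)+1$ members.
\item Let $a,b,c,d\notin I$ be in cyclic order. If a collection contains
$Iab$, $Ibc$, $Icd$, $Ida$ and $Iac$, then replacing $Iac$ by $Ibd$ gives a
collection. This is a \emph{square move}.
\item Any two collections are joined by square moves.
\end{itemize}

\subsection{A potential on collections}

A \emph{weight function} is an alternating real function $w$ on triples of
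labels. In particular, it vanishes when two of its arguments coincide. Put
\[
\delta w(a,b,c,d)=w(b,c,d)-w(a,c,d)+w(a,b,d)-w(a,b,c).
\]
This is alternating too. We call $w$ \emph{admissible} if $|\delta w|\le1$
everywhere.

Let $\mathcal C$ be a collection and $K$ a $(k-1)$-set. The \emph{list} of
$K$ consists of the labels $u\notin K$ with $Ku\in\mathcal C$, taken in
cyclic order $u_1,\dots,u_n$. With $u_{n+1}=u_1$, define
\[
\Phi(\mathcal C)=\frac13\sum_{|K|=k-1}\ \sum_{i\in K}\ \sum_{j=1}^n w(i,u_j,u_{j+1}).
\]
A list of length at most $2$ contributes nothing. For $k=2$, $\Phi$ is the
total weight of the triangles of the triangulation, plus a constant.

\begin{lemma}\label{move}
The square move that replaces $Iac$ by $Ibd$ changes $\Phi$ by
$\delta w(a,b,c,d)$. Hence, if $w$ is admissible, the distance between
$\mathcal C$ and $\mathcal C'$ is at least
$|\Phi(\mathcal C)-\Phi(\mathcal C')|$.
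\end{lemma}

\begin{proof}
Only the lists of subsets of $Iac$ or $Ibd$ change. Every member that
survives the move is weakly separated from both $Iac$ and $Ibd$.

First let $K=Iac\setminus\{x\}$ with $x\in I$, and let $y\ne x$ be in its
list. Weak separation of $Ky$ from $Ibd$ forces $y\in\{b,d\}$. If $y=b$, the
two set differences are $\{a,c\}$ and $\{x,d\}$, so $x$ lies on the same
side of the chord $ac$ as $d$. If $y=d$, then $x$ lies on the other side.
Thus the list has length at most $2$, both before and after the move. The
same holds for $K=Ibd\setminus\{x\}$, by symmetry.

This leaves $K=Ia,Ib,Ic,Id$. The list of $Ia$ contains $b,c,d$. These are
consecutive: for any other label $y$ on the arc from $b$ to $d$ through
$c$, the set $Iay$ is not weakly separated from $Ibd$. The move deletes $c$
from this list. In the same way it deletes $a$ from between $d$ and $b$ in
the list of $Ic$. It inserts $d$ between $c$ and $a$ in the list of $Ib$,
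and $b$ between $a$ and $c$ in the list of $Id$. So $3\Phi$ changes by
\begin{align*}
&\sum_{i\in Ia}\bigl[w(i,b,d)-w(i,b,c)-w(i,c,d)\bigr]
+\sum_{i\in Ic}\bigl[w(i,d,b)-w(i,d,a)-w(i,a,b)\bigr]\\
+&\sum_{i\in Ib}\bigl[w(i,c,d)+w(i,d,a)-w(i,c,a)\bigr]
+\sum_{i\in Id}\bigl[w(i,a,b)+w(i,b,c)-w(i,a,c)\bigr].
\end{align*}
For $i\in I$ the four brackets cancel. The terms $i=a,c,b,d$ contain each
of $w(b,c,d)$, $-w(a,c,d)$, $w(a,b,d)$ and $-w(a,b,c)$ three times.
\end{proof}

\section{Choosing the two collections}\label{choose}

From now on $2\le k\le m-3$.

\subsection{Zig-zag collections}

The \emph{components} of a set of labels are its maximal cyclic intervals.
For $\rho\in\Z_m$, let $\mathcal Z_\rho$ consist of the $m$ intervals of
length $k$, together with all $k$-sets having two components whose first
labels $x,y$ satisfy
\[
x+y\in\{\rho,\rho+1\}.
\]
For $k=2$ this is a zig-zag triangulation. For general $k$ it is Scott's
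initial cluster [9]. We include a proof that it is a collection, which we
shall use again in Section \ref{comments}.

\begin{lemma}\label{zigzag}
$\mathcal Z_\rho$ is a collection.
\end{lemma}

\begin{proof}
Describe a two-component set by the first label $x$ of one component, the
length $a\in[1,k-1]$ of that component, and the length $g\in[1,m-k-1]$ of
the gap after it. Then $y=x+a+g$. For each $(a,g)$, exactly two values of
$x\in\Z_m$ satisfy the condition, and each set has two descriptions.
Therefore $|\mathcal Z_\rho|=m+(k-1)(m-k-1)=k(m-k)+1$.

It remains to check weak separation. An interval is weakly separated from
every $k$-set. For a two-component member $S$, regard $x$ and $y=x+a+g$ as
integers. Write $x+y\equiv\rho+\varepsilon\pmod m$ with
$\varepsilon\in\{0,1\}$. Let $c_1,\dots,c_4$ be obtained by subtracting
$\frac14+\frac\varepsilon2$ from each of $x,\ x+a,\ y,\ y+k-a$. The function
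\[
P_S(t)=\prod_{j=1}^4\sin\frac{\pi(t-c_j)}m
\]
has period $m$. It is negative at the labels of $S$ and positive at all
other labels. Since $\sum c_j\equiv2\rho+k-1\pmod{2m}$, expanding the
product gives
\begin{equation}\label{height}
P_S(t)=\frac18\cos\frac{\pi(4t-2\rho-k+1)}m+L_S(t),
\end{equation}
where $L_S$ is an affine function of the point
$(\cos\frac{2\pi t}m,\sin\frac{2\pi t}m)$. For two such members,
$L_S-L_{S'}$ is negative on $S\setminus S'$ and positive on $S'\setminus S$.
So a line separates these two subsets of the circle.
\end{proof}

The \emph{$\rho$-window} of a label $s$ is the interval
$\rho-s,\ \rho-s+1,\ \dots,\ \rho-s+k-1$. Put
\[
W_\rho(s)=\sum_{0\le i<j\le k-1}w(\rho-s+i,\ \rho-s+j,\ s).
\]
This is the weight of the triangles with apex $s$ and base in the window
of $s$.

\begin{lemma}\label{value}
If $|w|\le M$, then
$\Phi(\mathcal Z_\rho)=\sum_sW_\rho(s)+R+O(Mk^3)$, where $R$ does not depend
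on $\rho$.
\end{lemma}

\begin{proof}
For $x\in\Z_m$ and $0\le a\le k-1$, put $y=\rho+1-x$ and $b=k-1-a$. Let
\[
A=\{x,\dots,x+a-1\},\qquad B=\{y,\dots,y+b-1\},\qquad K(x,a)=A\cup B.
\]
We claim that every $(k-1)$-set $K$ whose list has length at least $3$ is
of the form $K(x,a)$, and that its list then has length at most $4$.

An interval has this form, with $a=0$. Its list can contain only its two
neighbours, $x-1$ and $x$. If $K$ has three or more components, a label of
its list must fill a gap of length $1$, and $K$ must have exactly three
components. All three gaps cannot have length $1$, because $m\ge k+3$.
Finally, let $K$ have two components, with first labels of sum $\sigma$.
Every label of its list is adjacent to a component, and at most one of
them fills a gap. Extending a component forwards without filling a gap
keeps the sum $\sigma$, and extending it backwards gives $\sigma-1$. A list
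of length at least $3$ needs both kinds of extension, so $\sigma=\rho+1$.
This proves the claim.

Call $x$ \emph{generic} if its cyclic distance from $y$ exceeds $2k$. All
but $O(k)$ labels are generic, so the sets $K(x,a)$ with $x$ not generic
contribute $O(Mk^3)$. For generic $x$, including the cases $a=0$ and $b=0$,
the list of $K(x,a)$ is
\[
x-1,\quad x+a,\quad y-1,\quad y+b .
\]
This set has exactly two generic descriptions, $K(x,a)=K(y,b)$, and they
exchange $A$ and $B$. We may therefore sum over all generic $(x,a)$ and
keep only the labels $i\in A$. Adding the same expression for the other
values of $x$ costs $O(Mk^3)$. Writing $i=x+e$, we obtain
\begin{align*}
3\Phi(\mathcal Z_\rho)=O(Mk^3)+\sum_x\ \sum_{0\le e<a\le k-1}
\bigl[&w(i,x-1,x+a)+w(i,x+a,y-1)\\
&+w(y-1,y+b,i)+w(x-1,i,y+b)\bigr].
\end{align*}
The sum of the first terms does not involve $\rho$. In each of the other
three terms, call the last argument $s$. The first two arguments then lie
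in the window of $s$, at positions
\[
(e,\,a),\qquad(e,\,e+k-a),\qquad(k-1-a,\,k-a+e)
\]
respectively. Each of these runs once through all increasing pairs from
$\{0,\dots,k-1\}$. So each of the three terms sums to $\sum_sW_\rho(s)$.
\end{proof}

\subsection{Arranging the labels in rows}

Our two collections are $\mathcal Z_0$ and $\mathcal Z_{2r}$, where
$r=\lceil\sqrt{km}\,\rceil$. Offsetting two zig-zags by about the square
root of the size is the choice made in [5] for $k=2$.

We place the labels on the \emph{rows} $\mathbb R+j\ii$, $j\in\Z$, of the
complex plane. For a label $u$, let $t=t(u)$ be the representative of
$u-\frac{k-1}4$ modulo $m$ in $[-\frac m2,\frac m2)$. Let
$j=\lfloor t/r\rfloor$, and set
\[
z(u)=\begin{cases}\lambda(t-jr)+j\ii&\text{if $j$ is even,}\\
\lambda((j+1)r-t)-j\ii&\text{if $j$ is odd.}\end{cases}
\]
Different values of $j$ use different rows, so $z$ is injective. Recall
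that $p_n=\lambda(n-\frac{k-1}2)$.

\begin{lemma}\label{layout}
For all but $O(\sqrt{km})$ labels $s$ there is a sign $\eta=\pm1$ such that,
for $0\le n\le k-1$,
\[
z(-s+n)=z(s)+\eta\,(p_n-\ii),\qquad z(2r-s+n)=z(s)+\eta\,(p_n+\ii).
\]
\end{lemma}

\begin{proof}
Let $t=t(s)$ and $j=\lfloor t/r\rfloor$. Discard $s$ if $|t|\ge\frac m2-3r$,
or if $t$ is within $k/2$ of a multiple of $r$. This discards
$O(r+km/r)=O(\sqrt{km})$ labels.

For any other $s$, put $e=n-\frac{k-1}2$. The two labels in the statement
have $t$-values $-t+e$ and $2r-t+e$. Their indices in the definition of $z$
are $-j-1$ and $1-j$. Substitution gives the formulas, with $\eta=-1$ for
even $j$ and $\eta=1$ for odd $j$.
\end{proof}

Thus the two windows of a typical label lie directly above and below it.
Its triangles are counterclockwise for $\mathcal Z_0$ and clockwise for
$\mathcal Z_{2r}$.

\section{Defining the weight function}\label{define}

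We define weights for all triples of points on the rows, and transfer
them to labels through $z$.

\subsection{The volume term}

Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$ be the Lobachevsky
function. We use the following standard facts [6]. It is odd and
$\pi$-periodic. It is increasing on $[0,\pi/6]$, nonnegative on
$[0,\pi/2]$, and has its maximum at $\pi/6$. It satisfies
$\Lambda(2\theta)=2\Lambda(\theta)-2\Lambda(\frac\pi2-\theta)$. Put
\[
v=2\Lambda(\pi/6)=1.01494\ldots
\]
For a counterclockwise triangle with angles $\theta_1,\theta_2,\theta_3$,
let
\[
V(z_1,z_2,z_3)=\Lambda(\theta_1)+\Lambda(\theta_2)+\Lambda(\theta_3).
\]
Extend $V$ to an alternating function, equal to $0$ on collinear triples.
It is the signed volume of the ideal tetrahedron with vertices
$\infty,z_1,z_2,z_3$. The five-term relation [11] says that, for four
distinct points,
\begin{equation}\label{five}
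|\delta V(z_1,z_2,z_3,z_4)|=|V(0,1,\zeta)|,\qquad
\zeta=\frac{(z_3-z_1)(z_4-z_2)}{(z_3-z_2)(z_4-z_1)} .
\end{equation}

Fix one angle $\theta$ of a counterclockwise triangle, and let a second
angle $x$ vary. The derivative of $V$ is
$\log\bigl(\sin(\pi-\theta-x)/\sin x\bigr)$. So $V$ increases from $0$ until
the two free angles are equal, and then decreases to $0$. By the
duplication formula,
\begin{equation}\label{angle}
0\le V\le\Lambda(\theta)+2\Lambda\bigl(\tfrac{\pi-\theta}2\bigr)=2\Lambda(\theta/2)\le v .
\end{equation}
In particular $|\delta V|\le v$.

\subsection{The correction for thin triangles}

A segment of length $d$ in one row is seen from any point of another row
under an angle of at most $\beta(d)=2\arctan(d/2)$. Define
\[
\psi(d)=\frac v2-\Lambda\bigl(\min\{\beta(d),\pi/6\}\bigr).
\]
This function is continuous and nonincreasing. It takes values in
$[0,v/2]$, and is positive exactly when $\beta(d)<\pi/6$. If the segment is
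seen from another row under the angle $\alpha$, then
\begin{equation}\label{slack}
\Lambda(\alpha)+\psi(d)\le v/2 .
\end{equation}
Indeed, either $\psi(d)=0$, or $\alpha\le\beta(d)<\pi/6$.

Suppose that exactly two vertices of a triangle lie in the same row, at
distance $d$. Let $U=\psi(d)$ if the triangle is counterclockwise, and
$U=-\psi(d)$ if it is clockwise. Let $U=0$ for all other triples. Our
weight function is
\[
w=(V+U)/v .
\]
It satisfies $|w|\le3/2$. It is invariant under translations and
half-turns that preserve the rows, and it changes sign under reflection
in a row.

For $q<p$, let $F(q,p)=w(q-\ii,\,p-\ii,\,0)$. With $\varphi_p=\arctan p$,
this is
\begin{equation}\label{F}
F(q,p)=\frac1v\Bigl[\Lambda(\varphi_p-\varphi_q)
+\Lambda\bigl(\tfrac\pi2-\varphi_p\bigr)
+\Lambda\bigl(\tfrac\pi2+\varphi_q\bigr)+\psi(p-q)\Bigr].
\end{equation}
The formula extends $F$ continuously to $q=p$.

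\section{Verifying the constraints}\label{verify}

\subsection{Weights of tetrahedra}

\begin{lemma}\label{adm}
The weight function $w$ is admissible.
\end{lemma}

\begin{proof}
We must show that $|\delta V+\delta U|\le v$ for any four distinct points.
This is clear when $\delta U=0$. We go through the ways in which the points
can be distributed among the rows.

\emph{Case 1: one row, or four different rows.} Then $U$ vanishes on all
four faces.

\emph{Case 2: two points in each of two rows.} The two faces containing a
given horizontal edge have their apexes on the same side of it. Their
contributions cancel, so $\delta U=0$.

\emph{Case 3: two points $a,b$ in one row, and points $s,s'$ in two other
rows.} Let $d=|a-b|$. Only the faces $abs$ and $abs'$ contribute to
$\delta U$, and they cancel if $s$ and $s'$ are on the same side of $ab$.
So assume that they are on opposite sides and that $\psi(d)>0$. Then
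$|\delta U|=2\psi(d)$.

Let $\alpha,\alpha'\le\beta(d)<\pi/6$ be the angles under which $s$ and $s'$
see $ab$. The cross-ratio $\zeta$ of $(a,b,s,s')$ has argument
$\pm(\alpha+\alpha')$. By (\ref{five}) and (\ref{angle}),
\[
|\delta V|\le2\Lambda\Bigl(\frac{\alpha+\alpha'}2\Bigr)\le2\Lambda(\beta(d))=v-2\psi(d).
\]

\emph{Case 4: three points $a,b,c$, from left to right, in one row, and a
point $s$ in another.} By reflection we may assume that $s$ is above. Let
$ab$ and $bc$ have lengths $d$ and $d'$, and be seen from $s$ under the
angles $\alpha$ and $\alpha'$. In $\delta V(a,b,c,s)$ the terms coming from
the angles at $a$, $b$ and $c$ cancel. Hence
\[
\delta V=\Lambda(\alpha)+\Lambda(\alpha')-\Lambda(\alpha+\alpha'),\qquad
\delta U=\psi(d)+\psi(d')-\psi(d+d').
\]
The first quantity is nonnegative by (\ref{angle}), and the second because
$\psi$ is nonincreasing and nonnegative. So only an upper bound is needed.

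If $\alpha+\alpha'\le\pi/2$, then $\Lambda(\alpha+\alpha')\ge0$, and two
applications of (\ref{slack}) give $\delta V+\delta U\le v$. If
$\psi(d)=\psi(d')=0$, then $\delta U=0$. In the remaining situation we may
assume by symmetry that $\psi(d)>0$, and we have $\alpha+\alpha'>\pi/2$.
Then $\alpha<\pi/6$ and $\alpha'>\pi/3$, so $\psi(d')=0$. Moreover
\[
\Lambda(\alpha')-\Lambda(\alpha+\alpha')=\int_{\alpha'}^{\alpha+\alpha'}\log(2\sin t)\,dt
\le\frac\pi6\log2<\frac v2 .
\]
Adding (\ref{slack}) completes the proof.
\end{proof}

\subsection{The difference of potential}

Let $s$ be a label to which Lemma \ref{layout} applies. The symmetries of
$w$ give
\[
W_0(s)=-W_{2r}(s)=\sum_{i<j}F(p_i,p_j).
\]
For each of the $O(\sqrt{km})$ other labels, all three quantities are
$O(k^2)$. Since $k^3\le k^2\sqrt{km}$, Lemma \ref{value} yields
\[
\Phi(\mathcal Z_0)-\Phi(\mathcal Z_{2r})=2m\sum_{i<j}F(p_i,p_j)+O\bigl(k^2\sqrt{km}\bigr).
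\]
With Lemmas \ref{move} and \ref{adm}, this proves Theorem \ref{each}.

\subsection{Computing the constant}

Take $\lambda=2/k$. The points $p_j$ are the midpoints of $k$ equal
subintervals of $[-1,1]$. The sum in Theorem \ref{each} is then a Riemann
sum, and the bound of Theorem \ref{main} holds with
\[
c=\frac12\iint_{-1\le q\le p\le1}F(q,p)\,dq\,dp=\frac{I_V+I_U}{2v}.
\]
Here $I_V$ is the integral of the three $\Lambda$-terms in (\ref{F}), and
$I_U$ is the integral of $\psi(p-q)$.

The sum of the three $\Lambda$-terms vanishes at $p=q$. Its derivative in
$p$ is
\[
\frac{\frac12\log(1+q^2)-\log(p-q)}{1+p^2}.
\]
Writing the sum as the integral of this derivative and changing the order
of integration, we find
\[
I_V=\int_{-1}^1\frac{1-t}{1+t^2}
\Bigl[\tfrac t2\log(1+t^2)+\arctan t+\bigl(\tfrac\pi4+\tfrac12\log2\bigr)-(1+t)\log(1+t)\Bigr]dt .
\]
Let $G$ be Catalan's constant. We use the classical values
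\[
\int_0^1\frac{\log(1+t^2)}{1+t^2}\,dt=\frac\pi2\log2-G,\qquad
\int_0^1\frac{\log(1-t^2)}{1+t^2}\,dt=\frac\pi4\log2-G,
\]
\[
\int_0^1\frac{t\arctan t}{1+t^2}\,dt=\frac G2-\frac\pi8\log2 .
\]
The four terms of the bracket contribute, in order,
\[
2-\tfrac\pi2-\log2+\tfrac\pi2\log2-G,\qquad\tfrac\pi4\log2-G,
\]
\[
\tfrac{\pi^2}8+\tfrac\pi4\log2,\qquad2\log2-2-\tfrac\pi2\log2+2G .
\]
Therefore
\[
I_V=\frac{\pi^2}8-\frac\pi2+\Bigl(1+\frac\pi2\Bigr)\log2>1.4448 .
\]

For the correction term, substitute $d=2y$ and integrate by parts. Since
$2\sin\beta(2y)=4y/(1+y^2)$ and $\tan(\pi/12)=2-\sqrt3$, this gives
\[
I_U=\int_0^2(2-d)\,\psi(d)\,\mathrm dd
=4\int_0^{2-\sqrt3}\frac{2y-y^2}{1+y^2}\,\log\frac{1+y^2}{4y}\,dy .
\]
The integrand is nonnegative, and $2-\sqrt3>\frac14$. On $(0,\frac14]$ we
have
\[
\frac{2y-y^2}{1+y^2}\ge2y-y^2-2y^3,\qquad
\frac{2y-y^2}{1+y^2}\log(1+y^2)\ge\frac74\Bigl(\frac{16}{17}\Bigr)^2y^3\ge\frac32y^3 .
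\]
Also $\int_0^{1/4}y^n\log\frac1{4y}\,dy=4^{-n-1}(n+1)^{-2}$. Hence
\[
I_U\ge4\Bigl(\frac1{32}-\frac1{576}-\frac1{2048}+\frac3{2048}\Bigr)>0.1219 .
\]
As $2v<2.03$, we conclude that $c>1.5667/2.03>0.771$. This proves Theorem
\ref{main}.

\section{Comments}\label{comments}

The bound also applies to the higher associahedron of the regular $m$-gon.
By [4], its vertices are the \emph{regular} collections, and its edges are
square moves. A collection is regular if there is a height function $h$ on
the vertices of the polygon such that each member is the set where $h$
lies strictly below some affine function, $h$ being strictly above it
elsewhere. By (\ref{height}), one function $h$ works for all the
two-component members of $\mathcal Z_\rho$. Intervals are cut off by steep
affine functions, whatever $h$ is. So both of our collections are vertices
of the polytope, and their distance in its graph is at least their
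square-move distance.

The potential has a geometric meaning, which the proof does not use.
Galashin [3] showed that plabic graphs are the horizontal sections of
three-dimensional zonotopal tilings. Such a tiling has one tile for each
triple of labels, and $\Phi$ was designed to measure the weight of the
tiles below the section.

One might hope that better weights would raise $c$ to $1$, as happens for
$k=2$. For zig-zag collections this is impossible.

\begin{lemma}
For every admissible $w$ and all $\rho,\rho'$,
\[
\Phi(\mathcal Z_\rho)-\Phi(\mathcal Z_{\rho'})\le\tfrac56k^2m+O(km+k^3).
\]
\end{lemma}

\begin{proof}
Replace $w(a,b,c)$ by $\delta w(0,a,b,c)$. This does not change $\delta w$,
so by Lemma \ref{move} and connectivity it does not change differences of
potential. We may thus assume that $|w|\le1$.

The $\rho$-window of $s$ is the $\rho'$-window of $s'=s+\rho'-\rho$. Call its
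labels $u_0,\dots,u_{k-1}$, and put $f_i=w(u_i,s,s')$. The difference
$w(u_i,u_j,s)-w(u_i,u_j,s')$ is at most $2$. By admissibility it is also at
most $1+f_j-f_i$.

Let $L=\lfloor k/3\rfloor$. Use the second bound for the
$\frac5{18}k^2+O(k)$ pairs with $0<j-i\le L$, and the first bound for the
other $\frac29k^2+O(k)$ pairs. In the resulting sum, $f_i$ has coefficient
$\min(L,i)-\min(L,k-1-i)$. The absolute values of these coefficients add
up to $\frac19k^2+O(k)$. So
\[
W_\rho(s)-W_{\rho'}(s')\le\bigl(\tfrac5{18}+\tfrac49+\tfrac19\bigr)k^2+O(k)=\tfrac56k^2+O(k),
\]
and Lemma \ref{value} finishes the proof.
\end{proof}

For these collections, then, the best constant obtainable from weights on
triangles lies between $0.771$ and $5/6$. The lemma limits the method only,
and gives no upper bound on the distance. A lower bound above
$\frac56k^2m$ would need other collections, weights that depend on the
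spectator set $I$, or some use of the order in which the moves are made.

\section*{References}

\noindent[1] A. Balitskiy and J. Wellman. \textit{Flip cycles in plabic
graphs}, Selecta Math. 26, 2020.

\noindent[2] V. I. Danilov, A. V. Karzanov and G. A. Koshevoy. \textit{On
maximal weakly separated set-systems}, J. Algebraic Combin. 32, 2010.

\noindent[3] P. Galashin. \textit{Plabic graphs and zonotopal tilings},
Proc. London Math. Soc. 117, 2018.

\noindent[4] P. Galashin, A. Postnikov and L. Williams. \textit{Higher
secondary polytopes and regular plabic graphs}, Adv. Math. 407, 2022.

\noindent[5] C. Mathieu and W. P. Thurston. \textit{Rotation distance using
flows}, manuscript, 1992; arXiv:2409.17905.

\noindent[6] J. Milnor. \textit{Hyperbolic geometry: the first 150 years},
Bull. Amer. Math. Soc. 6, 1982.

\noindent[7] S. Oh, A. Postnikov and D. E. Speyer. \textit{Weak separation
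and plabic graphs}, Proc. London Math. Soc. 110, 2015.

\noindent[8] L. Pournin. \textit{The diameter of associahedra}, Adv. Math.
259, 2014.

\noindent[9] J. S. Scott. \textit{Grassmannians and cluster algebras},
Proc. London Math. Soc. 92, 2006.

\noindent[10] D. D. Sleator, R. E. Tarjan and W. P. Thurston.
\textit{Rotation distance, triangulations, and hyperbolic geometry},
J. Amer. Math. Soc. 1, 1988.

\noindent[11] D. Zagier. \textit{The dilogarithm function}, in Frontiers in
Number Theory, Physics, and Geometry II, Springer, 2007.

\end{document}
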